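# A short proof that the adjoint states lie in the parabolic superjet of the value function of a controlled SPDE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stannat and Wessels proved that, along an optimal trajectory of a semilinear stochastic heat equation, the first and second order adjoint states give an element of the parabolic superjet of the value function. We give a short proof under the same hypotheses. Both adjoint equations are used only through exact identities. The nonlinear error is then a single scalar Taylor remainder, which a fourth-moment bound and Vitali's theorem show to be negligible.

## 1. The theorem

### Setting

Let $\Lambda$ be a bounded interval, $H=L^2(\Lambda)$, and $\Delta$ the Dirichlet Laplacian, with semigroup $S_\theta$. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $\Xi$, defined on a standard probability space, with augmented natural filtration $(\mathcal F_t)_{t\in[s,T]}$. We identify $L_2(\Xi,H)$ with $L^2(\Lambda;\Xi)$. Spatial $L^2$ norms are written $\|\cdot\|$, the norms of $H^1_0$ and $H^{-1}$ are $\|\cdot\|_{\pm1}$, and all pairings are $\langle\cdot,\cdot\rangle$.

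The problem is to minimize
$$
J(s,x;u)=\mathbb E\Big[\int_s^T\!\!\int_\Lambda l(X_\theta,u_\theta)\,d\lambda\,d\theta+\int_\Lambda h(X_T)\,d\lambda\Big]
$$
subject to
$$
dX=(\Delta X+b(X,u))\,d\theta+\sigma(X,u)\,dW,\qquad X_s=x\in H. \tag{1}
$$
The hypotheses are those of [SW, Assumption 2.1]:

- Controls are progressive, take values in a nonempty subset $U$ of a separable Banach space, and satisfy $\sup_\theta\mathbb E|u_\theta|^k<\infty$ for all $k$.
- The real functions $b,l,h$ and the $\Xi$-valued function $\sigma$ act pointwise in $\lambda$. They and their first two derivatives in $x\in\mathbb R$, denoted by primes, are continuous.
- The functions $b',\sigma',b'',\sigma'',l'',h''$ are bounded. In $(x,u)$, the functions $b,\sigma,l',h'$ grow at most linearly and $l,h$ at most quadratically.

The value function $V$ is the infimum of $J$ over all controls and all such probability spaces.

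Fix an optimal pair $(X,u)$. Write $b_\theta=b(X_\theta,u_\theta)$, similarly for the other coefficients, and $L_\theta=\int_\Lambda l_\theta\,d\lambda$. The adjoint equations, on $\Lambda$ and $\Lambda^2$ respectively, are
$$
dp=-(\Delta p+f)\,d\theta+q\,dW,\qquad p_T=h'(X_T), \tag{2}
$$
$$
dP=-(\Delta P+\alpha P+\gamma\cdot Q+\delta^*g)\,d\theta+Q\,dW,\qquad P_T=\delta^*h''(X_T). \tag{3}
$$
Here $\langle\delta^*g,\varphi\rangle=\int_\Lambda g(\lambda)\varphi(\lambda,\lambda)\,d\lambda$ for $\varphi\in H_0^1(\Lambda^2)$, and
$$
f=l'+pb'+q\cdot\sigma',\qquad g=l''+pb''+q\cdot\sigma'',
$$
$$
\alpha(\lambda,\mu)=b'(\lambda)+b'(\mu)+\sigma'(\lambda)\cdot\sigma'(\mu),\qquad \gamma(\lambda,\mu)=\sigma'(\lambda)+\sigma'(\mu).
$$

Equation (2) has a unique variational solution, with $\mathbb E\int_s^T(\|p\|_1^2+\|q\|^2)\,d\theta<\infty$ [B].

The solution $P$ of (3) has continuous paths in $H^{-1}(\Lambda^2)$. It is constructed in [SW21, §§5–6] as the limit
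$$
P=\lim_{\eta\downarrow0}P^\eta\quad\text{in }L^2(\Omega\times[s,T]\times\Lambda^2). \tag{4}
$$
Here $(P^\eta,Q^\eta)$ is the variational solution of the same equation with terminal value
$$
\tfrac12\big[h''(X_T(\lambda))+h''(X_T(\mu))\big]\,\kappa_\eta(\lambda-\mu),
$$
and $\kappa_\eta$ is the heat kernel on $\mathbb R$. By uniqueness, $P^\eta$ is symmetric, and hence so is $P$. We identify kernels with the operators they define on $H$.

The superjet $D^+V(t,x)=D^{1,2,+}_{t+,x}V(t,x)$ is the set of $(\Gamma,\pi,\Pi)$, with $\Gamma\in\mathbb R$, $\pi\in H$ and $\Pi$ a bounded symmetric operator, such that
$$
V(t+\tau,x+z)\le V(t,x)+\Gamma\tau+\langle\pi,z\rangle+\tfrac12\langle\Pi z,z\rangle+o(\tau+\|z\|^2)
$$
as $\tau\downarrow0$ and $z\to0$ in $H$. The subjet $D^-V(t,x)$ is defined by the reverse inequality. Put
$$
G_t=-\langle\Delta X_t+b_t,p_t\rangle-L_t-\langle q_t,\sigma_t\rangle+\tfrac12\operatorname{tr}(\sigma_t^*P_t\sigma_t).
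$$
In the notation of [SW], $G_t=-\langle\Delta X_t,p_t\rangle-\mathcal G(t,X_t,u_t)$.

**Theorem 1** ([SW, Theorem 3.1]). *For almost every $t\in[s,T]$, almost surely,*
$$
[G_t,\infty)\times\{p_t\}\times\{\Pi\succeq P_t\}\subset D^+V(t,X_t),
$$
$$
D^-V(t,X_t)\subset(-\infty,G_t]\times\{p_t\}\times\{\Pi\preceq P_t\}.
$$

### Previous work

The finite-dimensional theorem is due to Zhou [Z]; see also [YZ, Chapter 5]. Chen and Lü [CL] and Hu, Liu and Tang [HLT] prove Hilbert-space versions for twice Fréchet differentiable coefficients. That assumption excludes non-affine pointwise $b$ and $\sigma$ on $L^2$.

To my knowledge, the only previous proof of Theorem 1 is that of [SW]. It rests on nine lemmas. It expands the state equation to first and second order, derives a tensor equation with remainders, and applies Itô's formula to $P^\eta$ against squared state increments. It then removes $\eta$ by a fractional Sobolev estimate and a compactness argument.

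### What is new

The proof below needs none of those steps. Two observations replace them.

1. Multiplication by $T-\theta$ removes the singular terminal value in (3), so $P$ is continuous in Hilbert–Schmidt norm before time $T$. We can therefore work with $P$ itself. The approximation (4) serves only to identify $P$, and no remainder involving $Q$ arises.
2. Put a unit mass at time $T$. The errors from $b,\sigma,l,h$ then form one scalar Taylor remainder on a finite measure space. An $L^4$ bound makes this remainder uniformly integrable, so convergence in measure suffices.

The argument gives a two-sided expansion of the cost (Proposition 3), with one null set for all $(\tau,z)$. It uses no modulus of continuity for the second derivatives and no regularity of $V$. Section 5, which is not needed for Theorem 1, obtains the verification theorem of [SW] from the same tools with one hypothesis fewer.

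Several ingredients are borrowed. Comparing $V$ with the cost of a frozen control is Zhou's idea. Formula (10) and the use of $L^4$ come from Fuhrman, Hu and Tessitore [FHT], who define their second adjoint process by that formula. The tensor square comes from [SW21]. The two identities in Step 4 also occur in [SW].

### Standard tools

We use the basic variational theory [LR, B]: well-posedness and moment bounds, the mild formula, Itô's product rule, and the following energy estimates. Let $a,c$ be bounded progressive fields. If $dN=(\Delta N+aN+\varphi)\,d\theta+(cN+\psi)\,dW$ on $[r,T]$, then for $k=1,2$,
$$
\mathbb E\Big(\sup_\theta\|N_\theta\|^2+\int_r^T\|N\|_1^2\,d\theta\Big)^k\le C\,\mathbb E\Big(\|N_r\|^2+\int_r^T(\|\varphi\|^2+\|\psi\|^2)\,d\theta\Big)^k. \tag{5}
$$
If instead $dN=-(\Delta N+aN+c\cdot\widetilde N+\varphi)\,d\theta+\widetilde N\,dW$ and $N_T=0$, then
$$
\mathbb E\sup_\theta\|N_\theta\|^2\le C\,\mathbb E\int_r^T\|\varphi\|^2\,d\theta. \tag{6}
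$$

## 2. Freezing the past and the control

Let $\mathbb P_{t,\omega}$ be the regular conditional probability given the path of $W$ up to time $t$. Write $\operatorname{av}_\tau\xi=\tau^{-1}\int_t^{t+\tau}\xi_\theta\,d\theta$.

**Lemma 2.** *Let $\xi$ be a measurable process in a separable Hilbert space with $\mathbb E\int_s^T\|\xi\|^k\,d\theta<\infty$, and let $1\le k_0<k$. For almost every $t$ and almost every $\omega$,*
$$
\mathbb E_{t,\omega}\big[(\operatorname{av}_\tau\|\xi-\xi_t\|^k)^{k_0/k}\big]\to0\qquad(\tau\downarrow0).
$$

*Proof.* Let $\xi_t^*=\sup_\tau(\operatorname{av}_\tau\|\xi\|^k)^{1/k}$. The Hardy–Littlewood inequality, applied to each path, puts $\xi^*$ in weak $L^k(dt\otimes\mathbb P)$, and hence in $L^{k_0}$. So for almost every $t$, the bracket is dominated by the integrable variable $(\xi_t^*+\|\xi_t\|)^{k_0}$. For almost every $t$ it also tends to zero almost surely, by Lebesgue's differentiation theorem and Fubini. Both properties persist under almost every $\mathbb P_{t,\omega}$. Apply dominated convergence. ∎

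For each $t<T$ and almost every $\omega$, the process $W-W_t$ is a Wiener process on $[t,T]$ under $\mathbb P_{t,\omega}$. The values of our processes at time $t$ become constants, and their equations and integrability properties on $[t,T]$ persist [FGS, §2.3]. So does (4), along a fixed sequence of $\eta$ for which the squared errors are summable.

For $r\in[t,T]$ and $x\in H$, let $X^{r,x}$ solve (1) from $(r,x)$ under $\mathbb P_{t,\omega}$, with the same control $u$. Define
$$
j(r,x)=\mathbb E_{t,\omega}\Big[\int_r^T\!\!\int_\Lambda l(X^{r,x}_\theta,u_\theta)\,d\lambda\,d\theta+\int_\Lambda h(X^{r,x}_T)\,d\lambda\Big].
$$
For almost every $\omega$,
$$
V\le j\ \text{ on }[t,T]\times H,\qquad V(t,X_t)=j(t,X_t). \tag{7}
$$
This is Bellman's principle ([YZ, Chapter 4, §3], [FGS, §2.3]), which is also the starting point of [SW]. We recall the reasons.

For the inequality, condition again at time $r$. This turns $u$ into a square-integrable control starting at $r$, whose cost is at least $V(r,x)$ by truncation. For the equality, note that $V(t,\cdot)$ is an infimum of continuous functions on a separable space, hence an infimum of countably many $J(t,\cdot\,;u^n)$. If equality failed with positive probability, switching to some $u^n$ at time $t$ on an $\mathcal F_t$-event would improve on $u$.

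Next put
$$
w=L+\langle p,b\rangle+\langle q,\sigma\rangle-\langle f,X\rangle.
$$
With respect to $d\theta\otimes\mathbb P$, the processes $X,b,\sigma,L$ have all moments and $(p,f)$ is square integrable in $H^1_0\times H$. Since $q$ is square integrable, $w\in L^{3/2}$. Apply Lemma 2 to $\sigma$, $(p,f)$ and $w$, with $(k_0,k)=(4,8)$, $(1,2)$ and $(1,\frac32)$ respectively. With Jensen's inequality this gives
$$
\mathbb E_{t,\omega}\Big[\big(\operatorname{av}_\tau\|\sigma-\sigma_t\|^2\big)^2+\big(\operatorname{av}_\tau(\|p-p_t\|_1^2+\|f-f_t\|^2)\big)^{1/2}+\operatorname{av}_\tau|w-w_t|\Big]\to0. \tag{8}
$$

For almost every $t<T$ and almost every $\omega$, all of the above holds and $X_t,p_t\in H^1_0$. **Fix such a pair $(t,\omega)$. Until the end of Section 4, $\mathbb P$ and $\mathbb E$ mean $\mathbb P_{t,\omega}$ and $\mathbb E_{t,\omega}$.** Constants may depend on $(t,\omega)$.

**Proposition 3.** *As $(\tau,z)\to0$ in $[0,\infty)\times H$,*
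$$
j(t+\tau,X_t+z)=j(t,X_t)+G_t\tau+\langle p_t,z\rangle+\tfrac12\langle P_tz,z\rangle+o(\tau+\|z\|^2).
$$

*Proof of Theorem 1 from Proposition 3.* The first inclusion is immediate from (7). If $(\Gamma,\pi,\Pi)\in D^-V(t,X_t)$, then (7) gives
$$
(\Gamma-G_t)\tau+\langle\pi-p_t,z\rangle+\tfrac12\langle(\Pi-P_t)z,z\rangle\le o(\tau+\|z\|^2).
$$
Taking $z=0$ gives $\Gamma\le G_t$. Taking $z=\tau^{1/3}e$ with arbitrary $e\in H$ gives first $\pi=p_t$ and then $\Pi\preceq P_t$. ∎

## 3. Two linear lemmas

In this section, $r\in[t,T)$ and $y\in L^4(\Omega,\mathcal F_r;H)$.

**Lemma 4.** *Let $dN=(\Delta N+aN)\,d\theta+cN\,dW$ and $N_r=y$, with $a,c$ bounded. Then*
$$
n(\theta):=\mathbb E\int_\Lambda N_\theta^4\,d\lambda\le C(\theta-r)^{-1/2}\,\mathbb E\|y\|^4,\qquad r<\theta\le T,
$$
*where $C$ depends only on $T$ and the bounds on $a,c$.*

*Proof.* Since $\int_\Lambda N^4\le C\|N\|^2\|N\|_1^2$, estimate (5) shows that $n$ is integrable. Consider the mild formula
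$$
N_\theta=S_{\theta-r}y+\int_r^\theta S_{\theta-\rho}(aN)_\rho\,d\rho+\int_r^\theta S_{\theta-\rho}(cN)_\rho\,dW_\rho.
$$
At almost every $\lambda$, apply the scalar Burkholder inequality and Hölder's inequality, and then integrate in $\lambda$. The semigroup is a contraction on $L^4(\Lambda)$ and on $L^4(\Lambda;\Xi)$. Also
$$
\int_\Lambda(S_\theta y)^4\,d\lambda\le\|S_\theta y\|_{L^\infty}^2\|y\|^2\le C\theta^{-1/2}\|y\|^4.
$$
Therefore
$$
n(\theta)\le C(\theta-r)^{-1/2}\,\mathbb E\|y\|^4+C\int_r^\theta n(\rho)\,d\rho.
$$
Gronwall's lemma finishes the proof. ∎

Let $Z$ solve the linearized equation
$$
dZ=(\Delta Z+b'Z)\,d\theta+\sigma'Z\,dW,\qquad Z_r=y. \tag{9}
$$

**Lemma 5.** *We have $\mathbb E\|P_r-P_t\|^2\to0$ as $r\downarrow t$, and*
$$
\mathbb E\langle P_ry,y\rangle=\mathbb E\Big[\int_r^T\!\!\int_\Lambda gZ^2\,d\lambda\,d\theta+\int_\Lambda h''(X_T)Z_T^2\,d\lambda\Big]. \tag{10}
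$$

*Proof.* The process $(T-\theta)(P^\eta_\theta-P^{\eta'}_\theta)$ solves a backward equation with coefficients $\alpha,\gamma$, terminal value zero, and source $P^\eta-P^{\eta'}$. By (6) and (4), $(T-\theta)P^\eta_\theta$ converges in $L^2(\Omega;C([t,T];L^2(\Lambda^2)))$. The limit equals $(T-\theta)P_\theta$ at all times, because both are continuous in $H^{-1}$. This proves the first claim. It also shows that $P^\eta_r\to P_r$ in $L^2(\Omega\times\Lambda^2)$.

By (5), the tensor square $\mathbf Z=Z\otimes Z$ belongs to $L^2(\Omega\times[r,T];H^1_0(\Lambda^2))$. Testing against products of eigenfunctions and using the scalar product rule gives
$$
d\mathbf Z=(\Delta\mathbf Z+\alpha\mathbf Z)\,d\theta+\gamma\mathbf Z\,dW.
$$
So all terms in the drift of $\langle P^\eta,\mathbf Z\rangle$ cancel except $-\int_\Lambda gZ^2\,d\lambda$. This gives (10) for $P^\eta_r$, with $Z_T^2$ replaced by $Z_T\,(\kappa_\eta*Z_T)$, where $Z_T$ is extended by zero outside $\Lambda$. Convolution with $\kappa_\eta$ is an $L^2$ contraction converging strongly to the identity. Let $\eta\to0$. ∎

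## 4. Proof of Proposition 3

Take any sequence of nonzero $(\tau,z)\to0$, with $0\le\tau\le(T-t)/2$. Set
$$
r=t+\tau,\qquad\varepsilon^2=\tau+\|z\|^2,\qquad D=X_r-X_t,\qquad y=z-D.
$$
Thus $X_t+z=X_r+y$.

**Step 1: the state increment.** Let $M=\int_t^r\sigma_t\,dW$. This is a centered Gaussian variable with covariance $\tau\sigma_t\sigma_t^*$. The mild formula gives
$$
D-M=(S_\tau-I)X_t+\int_t^rS_{r-\theta}b_\theta\,d\theta+\int_t^r(S_{r-\theta}\sigma_\theta-\sigma_t)\,dW_\theta.
$$
Each term is $o(\sqrt\tau)$ in $L^4(\Omega;H)$:

- For the first, expand $X_t\in H^1_0$ in eigenfunctions. For an eigenvalue $\beta$ of $-\Delta$, the factor $(1-e^{-\beta\tau})^2/\tau$ is at most $\beta$ and tends to zero.
- The second has fourth moment at most $\tau^3\,\mathbb E\int_t^T\|b\|^4\,d\theta$.
- For the third, use Burkholder's inequality, (8), and strong continuity of $S$ on $L^2(\Lambda;\Xi)$.

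Consequently
$$
\mathbb E\|D-M\|^4=o(\tau^2),\qquad\mathbb E\|y\|^4\le C\varepsilon^4. \tag{11}
$$

**Step 2: one Taylor remainder.** Let $Y=X^{r,X_t+z}-X$ on $[r,T]$, so that $Y_r=y$, and let $Z$ solve (9). Extend both by zero to $[t,r)$. On $\Omega\times[t,T]\times\Lambda$, consider the finite measure
$$
\nu=\mathbb P\otimes(d\theta+\text{unit mass at }T)\otimes d\lambda.
$$
At each point of this space, define a $C^2$ function of $\xi\in\mathbb R$ by
$$
F(\xi)=\begin{cases}l(X+\xi,u)+p\,b(X+\xi,u)+q\cdot\sigma(X+\xi,u),&\theta<T,\\ h(X_T+\xi),&\theta=T.\end{cases}
$$
Neither $\nu$ nor $F$ depends on $(\tau,z)$. Since $p$ and $q$ are square integrable, $K:=\sup_\xi|F''(\xi)|$ belongs to $L^2(\nu)$.

The product rule for $\langle p,Y\rangle$ gives
$$
\mathbb E\langle h'(X_T),Y_T\rangle-\mathbb E\langle p_r,y\rangle=\mathbb E\int_r^T\big[\langle p,b(X+Y,u)-b\rangle+\langle q,\sigma(X+Y,u)-\sigma\rangle-\langle f,Y\rangle\big]d\theta.
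$$
Formula (10) reads $\mathbb E\langle P_ry,y\rangle=\int F''(0)Z^2\,d\nu$. Together with the definition of $j$, these give the exact identity
$$
j(r,X_t+z)-j(t,X_t)=\mathbb E\Big[-\int_t^rL\,d\theta+\langle p_r,y\rangle+\tfrac12\langle P_ry,y\rangle\Big]+\int R\,d\nu, \tag{12}
$$
where
$$
R=F(Y)-F(0)-F'(0)Y-\tfrac12F''(0)Z^2.
$$

We show that $\int|R|\,d\nu=o(\varepsilon^2)$. Lemma 4 applies to $Z$. It also applies to $Y$, with the bounded difference quotients of $b$ and $\sigma$ as $a$ and $c$. The difference $Y-Z$ solves the linearized equation with initial value zero and sources bounded pointwise by $CY^2$. Hence Lemma 4, (11) and (5) give
$$
\int(Y^4+Z^4)\,d\nu\le C\varepsilon^4,\qquad\int(Y-Z)^2\,d\nu\le C\varepsilon^4. \tag{13}
$$

By Taylor's formula,
$$
\frac R{\varepsilon^2}=\frac{Y^2}{\varepsilon^2}\int_0^1(1-\rho)\big[F''(\rho Y)-F''(0)\big]d\rho+\frac{F''(0)}2\cdot\frac{Y-Z}\varepsilon\cdot\frac{Y+Z}\varepsilon.
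$$
By (13), $Y/\varepsilon$ and $Z/\varepsilon$ are bounded in measure, while $Y$ and $(Y-Z)/\varepsilon$ tend to zero in measure. Since $F''$ is continuous, $R/\varepsilon^2\to0$ in measure.

Moreover $|R|\le K(Y^2+Z^2)$. By Cauchy–Schwarz and (13), every measurable set $A$ satisfies
$$
\int_A\frac{|R|}{\varepsilon^2}\,d\nu\le C\Big(\int_AK^2\,d\nu\Big)^{1/2}.
$$
So $R/\varepsilon^2$ is uniformly integrable, and Vitali's theorem gives $\int|R|\,d\nu=o(\varepsilon^2)$.

**Step 3: the quadratic term.** By Lemma 5, (11) and Cauchy–Schwarz, we may replace $P_r$ by $P_t$, and then $y$ by $z-M$, with error $o(\varepsilon^2)$. Since $M$ is centered with covariance $\tau\sigma_t\sigma_t^*$,
$$
\mathbb E\langle P_ry,y\rangle=\langle P_tz,z\rangle+\tau\operatorname{tr}(\sigma_t^*P_t\sigma_t)+o(\varepsilon^2). \tag{14}
$$

**Step 4: the linear terms.** Apply the product rule to $\langle p_\theta,X_\theta-X_t\rangle$. The terms $\langle p_\theta,\Delta X_\theta\rangle$ and $\langle\Delta p_\theta,X_\theta\rangle$ cancel. Using (8), we obtain
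$$
\begin{aligned}
\mathbb E\Big[\int_t^rL\,d\theta+\langle p_r,D\rangle\Big]&=\mathbb E\int_t^r\big[w_\theta+\langle\Delta p_\theta+f_\theta,X_t\rangle\big]d\theta\\
&=\tau\big[L_t+\langle\Delta X_t+b_t,p_t\rangle+\langle q_t,\sigma_t\rangle\big]+o(\tau).
\end{aligned} \tag{15}
$$

Finally, $m(\theta)=\mathbb Ep_\theta-p_t$ satisfies $m(t)=0$ and $\dot m=-\mathbb E(\Delta p+f)$. By Minkowski's inequality and (8),
$$
\|m(r)\|^2=2\int_t^r\langle\dot m,m\rangle\,d\theta\le2\,\|\dot m\|_{L^2(t,r;H^{-1})}\|m\|_{L^2(t,r;H^1_0)}=O(\sqrt\tau)\,o(\sqrt\tau).
$$
Hence
$$
\mathbb E\langle p_r,z\rangle=\langle p_t,z\rangle+o(\varepsilon^2). \tag{16}
$$

Insert (14), (15) and (16) into (12), recalling that $y=z-D$. This proves Proposition 3, and with it Theorem 1. ∎

## 5. A by-product: the verification theorem

We return to the original probability measure and to the more general setting of [SW, §4]. Now $\Lambda\subset\mathbb R^d$ is a bounded domain. The maps $b:H\times U\to H$ and $\sigma:H\times U\to L_2(\Xi,H)$ need not act pointwise. They are Lipschitz and of linear growth in $x$, uniformly in $u$. The running cost $L(x,u)$ and the terminal cost are continuous and bounded in absolute value by $C(1+\|x\|^2)$. As in [SW], jets in the following theorem are taken of continuous functions.

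**Theorem 6.** *Let $(X,u)$ be any admissible pair. Let $v$ be continuous on $[s,T]\times H$, with*
$$
|v(t,x)|\le C(1+\|x\|^2),\qquad v(t+\tau,x)-v(t,x)\le C\tau(1+\|x\|_1^2),
$$
*and with $v(t,\cdot)-C\|\cdot\|^2$ concave. Suppose that an adapted process*
$$
(\Gamma,\pi,\Pi)\in L^2([s,T]\times\Omega;\mathbb R\times H^1_0\times L_2(H))
$$
*lies in $D^+v(t,X_t)$ almost everywhere. Put*
$$
\Theta_t=\Gamma_t+\langle\Delta X_t+b_t,\pi_t\rangle+\tfrac12\operatorname{tr}(\sigma_t^*\Pi_t\sigma_t).
$$
*Then*
$$
\mathbb Ev(T,X_T)-v(s,X_s)\le\mathbb E\int_s^T\Theta_t\,dt.
$$
*In particular, if $v=V$ and $\mathbb E\int_s^T(\Theta_t+L(X_t,u_t))\,dt\le0$, then $(X,u)$ is optimal.*

This contains [SW, Theorem 4.1], without its hypothesis $\|\sigma(x,u)\|_{L_2(\Xi,H_0^1)}\le C(1+\|x\|_1)$. We use Fatou's lemma as in [GSZ, SW], but construct no test function.

*Proof.* Let $D=X_{t+\tau}-X_t$ and
$$
A_\tau(t,\omega)=\tau^{-1}\,\mathbb E_{t,\omega}\big[v(t+\tau,X_{t+\tau})-v(t,X_t)\big],
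$$
with $A_\tau=0$ for $t>T-\tau$.

Fix a typical $(t,\omega)$ and $\beta>0$. By the jet inequality and quadratic growth, there is $C_\beta$ such that, for all $\tau>0$ with $t+\tau\le T$ and all $z\in H$,
$$
v(t+\tau,X_t+z)-v(t,X_t)\le\Gamma_t\tau+\langle\pi_t,z\rangle+\tfrac12\langle\Pi_tz,z\rangle+\beta(\tau+\|z\|^2)+C_\beta(\tau^2+\|z\|^4).
$$
Step 1 uses neither the dimension nor the pointwise form of the coefficients, so (11) still holds. Lemma 2 gives $\tau^{-1}\mathbb E_{t,\omega}D\to\Delta X_t+b_t$ in $H^{-1}$. Put $z=D$, take expectations, divide by $\tau$, and let first $\tau$ and then $\beta$ tend to zero. We obtain
$$
\limsup_{\tau\downarrow0}A_\tau\le\Theta\quad\text{almost everywhere.}
$$

It remains to justify Fatou's lemma. Semiconcavity and the bound on time increments give
$$
v(t+\tau,X_{t+\tau})-v(t,X_t)\le\langle\pi_t,D\rangle+C\|D\|^2+C\tau(1+\|X_{t+\tau}\|_1^2).
$$
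The mild formula and linear growth give
$$
\|\mathbb E_{t,\omega}D\|_{-1}\le C\tau(1+\|X_t\|_1),\qquad\mathbb E_{t,\omega}\|D\|^2\le C\tau(1+\|X_t\|_1^2).
$$
Extending $X$ by zero after $T$, we therefore have
$$
A_\tau\le C\big(1+\|\pi_t\|_1^2+\|X_t\|_1^2+\mathbb E_{t,\omega}\|X_{t+\tau}\|_1^2\big).
$$
The right side converges in $L^1(dt\otimes\mathbb P)$, because translations are continuous in $L^1$ and conditional expectation is a contraction. Along a sequence $\tau\downarrow0$ on which it also converges almost everywhere, Fatou's lemma gives
$$
\limsup\mathbb E\int_s^TA_\tau\,dt\le\mathbb E\int_s^T\Theta_t\,dt.
$$
The left side equals $\mathbb Ev(T,X_T)-v(s,X_s)$, since $t\mapsto\mathbb Ev(t,X_t)$ is continuous. ∎
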